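\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\floatstyle{boxed}
\newfloat{Protocol}{h}{pro}
\newcommand{\E}{\mathbb{E}}

\title{Simulating Noisy Channel Interaction Without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Braverman and Mao that a $T$-bit conversation over $BSC_{1/2-\epsilon}$ with feedback has a perfect noiseless simulation of expected length $O(\lceil\epsilon^2T\rceil)$. The simulation is plain rejection sampling, in which two unary numbers tell the players which proposals they need to discuss. Its cost is bounded by one fourth-moment calculation. We also give a short proof of their equivalence between energy cost and external information cost.
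\end{abstract}

\section{Introduction}

In one-way communication, capacity is the exchange rate between noisy and noiseless bits, and the exchange can be made in either direction \cite{Shannon48,BSST02}. In a conversation, the noise on each bit can affect everything that is said afterwards, so block codes no longer apply directly. Protecting a conversation against noise is the subject of interactive coding \cite{Schulman96}. Braverman and Mao \cite{BM15} studied the opposite direction.

\begin{problem}\label{pr:main}
Can a conversation over a noisy channel be reproduced over a noiseless one, at a cost per round proportional to the capacity of the noisy channel?
\end{problem}

The basic case is the channel $BSC_{1/2-\epsilon}$, which flips each bit with probability $1/2-\epsilon$ and has capacity $\Theta(\epsilon^2)$. Since $T$ uses of it reveal $O(\epsilon^2T)$ bits of information, Problem~\ref{pr:main} is an instance of interactive compression. The general compression theorems come close to solving it. The scheme of Barak, Braverman, Chen and Rao \cite{BBCR13} loses a factor polylogarithmic in $T$. The recent bound of Gao, Yao and Zhou \cite{GYZ26} specializes to $O(1+\epsilon^2T\log(1/\epsilon))$ bits for constant error. Both allow the simulation to err. Braverman and Mao proved that for this channel one needs neither a logarithmic factor nor any error.

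\begin{thm}\label{thm:intro1}
{\em (\cite{BM15}; Theorem~\ref{thm:main}, rephrased)}
Every $T$-round protocol over $BSC_{1/2-\epsilon}$ with feedback has a perfect public-coin simulation over the noiseless channel that sends $O(\lceil\epsilon^2T\rceil)$ bits in expectation on every input.
\end{thm}

Our main contribution is a simpler proof of Theorem~\ref{thm:intro1}. The only earlier proof we know is the original one. It separates transcripts with many errors from transcripts with few, and builds a sampler for each kind. The second sampler calls the whole simulation with $2\epsilon$ in place of $\epsilon$, so the analysis is an induction on the noise level. Both samplers rely on another recursive protocol, which compares the number of errors with a threshold. The proof below has one four-step protocol, with no case distinction, threshold protocol or induction on $\epsilon$. It uses only elementary probability.

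The second theorem of \cite{BM15} concerns senders who choose the noise level of each bit and pay for it in energy. We give a short proof of it as well, independent of the first.

\begin{thm}\label{thm:intro2}
{\em (\cite{BM15}; Theorem~\ref{thm:energy}, rephrased)}
Variable-noise protocols and noiseless protocols simulate each other, with energy cost and external information cost corresponding up to a constant factor and an arbitrarily small additive term.
\end{thm}

\subsection{Techniques and proof overview of Theorem~\ref{thm:intro1}}

As in \cite{BM15}, we cut the protocol into chunks of $n=\Theta(1/\epsilon^2)$ bits and spend $O(1)$ bits on each. A chunk has transcript $w$ with probability $2^{-n}f(w)g(w)$, where Alice knows $f$ and Bob knows $g$. There is a standard way to sample from such a distribution, used by Braverman \cite{Braverman12} and by Braverman and Weinstein \cite{BW12}. The players draw public uniform \emph{darts} $(w,a,b)\in\{0,1\}^n\times[0,M]^2$ and take the first \emph{hit}, meaning the first dart with $a\le f(w)$ and $b\le g(w)$. This is exact if $M$ bounds $f$ and $g$. The difficulty is that $f$ and $g$, though typically of constant size, are huge on transcripts with few errors. So $M$ is huge, and only one dart in $M^2$ is a hit.

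We keep the huge $M$ and process $M^2$ darts at a time. Call $\max(a,b)$ the \emph{height} of a dart. The proof rests on the observation that every hit satisfies
\[
\max(a,b)\le f(w)\qquad\text{or}\qquad \max(a,b)\le g(w).
\]
Alice can test the first condition alone, and Bob the second. Only about $s^2$ darts in the batch have height at most $s$. Thus each player expects to find only a few darts passing the test, and to find them among the lowest in the batch, where they are cheap to point out. The players discuss these low darts and learn all the hits.

The players in \cite{BW12} also make private lists of candidates, but they need a dart on \emph{both} lists, and atypical transcripts are lost. Ordering proposals by their thresholds to make them cheap to name is known in one-way channel simulation. It underlies the Poisson functional representation of Li and El Gamal \cite{LE18} and the sorted rejection samplers surveyed in \cite{FG26}. What we add is the ordering by the larger of two thresholds, together with two short lists whose \emph{union} contains every hit.

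\subsection{Techniques and proof overview of Theorem~\ref{thm:intro2}}

The substantial direction asks us to send a bit that is $1$ with probability $p$, given a public prior $q$, using energy $O(D(p\|q))$. Braverman and Mao, building on \cite{BGPW13}, let the received bits drive a random walk, and they analyze four ranges of $(p,q)$ separately. We keep the random walk, but take its biases from Doob's classical $h$-transform. The energy bound then telescopes for all $p$ and $q$ at once.

\section{Preliminaries}

Section~\ref{sec:main} needs only Definitions~\ref{def:protocol}--\ref{def:bsc}.

\subsection{Communication Complexity}

\begin{defn}\label{def:protocol}
Alice holds an input $x$ and Bob an input $y$. A \emph{deterministic protocol} $\pi$ is a binary tree in which each internal node is owned by one player. The owner of the current node sends a bit determined by that node and his or her input, and both players move to the child named by the received bit. The \emph{transcript} is the string of received bits. A randomized protocol may also depend on public and private coins. We write $CC(\pi)$ for the maximum number of bits sent, and $\overline{CC}(\pi)$ for the maximum over inputs of the expected number of bits sent.
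\end{defn}

\begin{defn}
A protocol $\phi$ \emph{simulates} $\pi$ if a fixed function of the transcript and public coins of $\phi$ has, on every input $(x,y)$, exactly the distribution of the transcript of $\pi$.
\end{defn}

\subsection{Binary Symmetric Channel and Energy Cost}

\begin{defn}\label{def:bsc}
The channel $BSC_{1/2-\epsilon}$ \emph{with feedback}, where $0\le\epsilon\le1/2$, flips each bit independently with probability $1/2-\epsilon$ and shows the result to both players.
\end{defn}

\begin{defn}
On the \emph{variable-noise} channel, the sender privately chooses $\epsilon$ for each bit and pays \emph{energy} $4\epsilon^2$. Equivalently, the sender chooses the probability $\rho\in[0,1]$ that $1$ is received and pays $(2\rho-1)^2$. The expected total energy of $\pi$ on inputs drawn from $\mu$ is denoted by $EC_\mu(\pi)$.
\end{defn}

\subsection{Information Cost}

We write $\log$ for the base-$2$ logarithm, and $D(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.

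\begin{fact}\label{fact:quad}
For $\rho\in[0,1]$ we have $\frac{(2\rho-1)^2}{2\ln2}\le D(\rho\|\frac12)\le(2\rho-1)^2$.
\end{fact}

Indeed, $\ln2\cdot D(\rho\|\frac12)=\sum_{k\ge1}\frac{(2\rho-1)^{2k}}{2k(2k-1)}$, and the coefficients of this series sum to $\ln 2$.

\begin{defn}
The \emph{external information cost} $IC^{ext}_\mu(\pi)$ is the mutual information between the inputs, drawn from $\mu$, and the transcript together with the public coins.
\end{defn}

Call the public coins and the first $i-1$ bits the \emph{history}. Let $q_i$ be the probability that bit $i$ is $1$ given the history, and let $p_i$ be this probability given the inputs as well. The sender can compute $p_i$, since it does not depend on the other player's input.

\begin{fact}\label{fact:chain}
If each $q_i'\in(0,1)$ is a function of the history, then, summing over the bits sent,
\[
\E\sum_i D(p_i\|q_i')=IC^{ext}_\mu(\pi)+\E\sum_iD(q_i\|q_i').
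\]
\end{fact}

This follows from the chain rule $IC^{ext}_\mu(\pi)=\E\sum_iD(p_i\|q_i)$ and the fact that $p_i$ has mean $q_i$ given the history.

\section{Simulating the noisy channel by rejection sampling}\label{sec:main}

\begin{thm}\label{thm:main}
Every protocol $\pi$ over $BSC_{1/2-\epsilon}$ with feedback is simulated by a public-coin protocol $\phi$ over the noiseless channel with
\[
\overline{CC}(\phi)\le 328\,\lceil 24\epsilon^2\, CC(\pi)\rceil .
\]
\end{thm}

This gives the bound $\alpha\lceil2\epsilon^2CC(\pi)\rceil$ of \cite[Theorem 3.1]{BM15} with $\alpha=3936$. The constant there exceeds $8\cdot10^6$.

\paragraph{Proof overview.} We write the distribution of a chunk as $2^{-n}fg$ and bound the fourth moments of $f$ and $g$. Protocol~\ref{prot} samples the chunk. It is exact because it never overlooks a hit, and it is cheap because of the moment bound.

\begin{proof}
We may assume that $\pi$ is deterministic, by drawing all of its coins publicly at the start. We may also assume that $\epsilon>0$, since otherwise the received bits are fair coins and can be drawn publicly. Let $T=CC(\pi)$ and $n=\lceil1/(24\epsilon^2)\rceil$. Pad $\pi$ with dummy bits from Alice, to be discarded at the end, so that every transcript consists of $\lceil T/n\rceil\le\lceil24\epsilon^2T\rceil$ chunks of $n$ bits. Fix the inputs. It suffices to show that from any publicly known node $v$ at the start of a chunk, the players can sample the chunk exactly, using at most $328$ bits in expectation.

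For $w\in\{0,1\}^n$, follow the path $w$ from $v$. Give the $k$th step weight $1+2\epsilon$ if $w_k$ is the bit sent at that step, and weight $1-2\epsilon$ otherwise. Let $f(w)$ be the product of the weights of Alice's steps, and $g(w)$ the product for Bob's steps. Alice knows the function $f$, Bob knows $g$, and the chunk equals $w$ with probability
\[
P(w)=2^{-n}f(w)g(w).
\]
Both functions take values in $[0,M]$, where $M=2^n$. Put $N=M^2$.

Now let $w$ be uniform. Given $w_1,\dots,w_{k-1}$, the $k$th step contributes to $f$ either the factor $1$, or a factor $1\pm2\epsilon$ with a uniform sign. The conditional fourth moment of this factor is at most $\lambda=1+24\epsilon^2+16\epsilon^4$, and $\lambda\le\min(8,e^{24\epsilon^2})$. Therefore
\begin{equation}\label{eq:moment}
\E[f^4]\le\lambda^n\le 8e^{24\epsilon^2(n-1)}\le8e<22,
\qquad \E[f^2]\le\sqrt{\E[f^4]}<5,
\end{equation}
and the same holds for $g$. The players run the following protocol.

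\begin{Protocol}[H]
\caption{Sampling one chunk}\label{prot}
\begin{enumerate}
\item Publicly draw $N$ independent uniform darts $(w_i,a_i,b_i)\in\{0,1\}^n\times[0,M]^2$. Dart $i$ has \emph{height} $h_i=\max(a_i,b_i)$ and \emph{rank} $r_i=|\{j:h_j\le h_i\}|$.
\item Alice sends $K_A=\max\{r_i:h_i\le f(w_i)\}$ and Bob sends $K_B=\max\{r_i:h_i\le g(w_i)\}$, both in unary. Here $\max\emptyset=0$.
\item For each $i$ with $r_i\le\max(K_A,K_B)$, Alice says whether $a_i\le f(w_i)$ and Bob says whether $b_i\le g(w_i)$.
\item If both said yes to some dart, output $w_i$ for the smallest such \emph{index} $i$. Otherwise start again with fresh darts.
\end{enumerate}
\end{Protocol}

\textbf{Analysis of the output:} Call dart $i$ a \emph{hit} if $a_i\le f(w_i)$ and $b_i\le g(w_i)$. A hit has $h_i\le\max(f(w_i),g(w_i))$, so its rank is at most $\max(K_A,K_B)$. Hence step~3 finds every hit in the batch, and the protocol outputs the string of the first hit in a sequence of independent darts. For each dart,
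\[
\Pr[\text{dart $i$ is a hit and }w_i=w]=2^{-n}\cdot\frac{f(w)}{M}\cdot\frac{g(w)}{M}=\frac{P(w)}{N}.
\]
So a dart is a hit with probability $1/N$, and the output has distribution exactly $P$. The output is determined by the messages and the public coins, as required.

\textbf{Analysis of the communication:} The number $K_A$ is at most the number of pairs $(i,j)$ with $h_j\le h_i\le f(w_i)$. The heights are independent of each other and of the strings $w_i$, and $\Pr[h_j\le s]=s^2/N$ for $s\in[0,M]$. Counting the pairs with $i=j$ and with $i\ne j$ separately, and using \eqref{eq:moment},
\[
\E[K_A]\le N\cdot\frac{\E[f^2]}{N}+N(N-1)\cdot\frac{\E[f^4]}{N^2}<27.
\]
Likewise $\E[K_B]<27$. Step~2 takes $K_A+K_B+2$ bits and step~3 takes at most $2(K_A+K_B)$, so a batch costs at most $3\cdot54+2=164$ bits in expectation. A batch has no hit with probability $(1-1/N)^N<1/2$, and whether a batch is needed depends only on the earlier batches. The expected total is therefore at most $164\,(1+\frac12+\frac14+\cdots)=328$.
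\end{proof}

\section{Energy cost matches external information cost}

\begin{thm}\label{thm:energy}
Let $\mu$ be a distribution on inputs.
\begin{enumerate}
\item Every variable-noise protocol $\pi$ is simulated by a noiseless protocol $\phi$ with $IC^{ext}_\mu(\phi)\le EC_\mu(\pi)$.
\item For every $\eta>0$, every noiseless protocol $\pi$ is simulated by a variable-noise protocol $\phi$ with $EC_\mu(\phi)\le2\ln2\cdot(IC^{ext}_\mu(\pi)+\eta)$.
\end{enumerate}
\end{thm}

\begin{proof}
For the first part we follow \cite{BM15} and let the sender add the noise using private coins. Applying Fact~\ref{fact:chain} to $\phi$ with $q_i'=1/2$, and then Fact~\ref{fact:quad}, gives $IC^{ext}_\mu(\phi)\le\E\sum_i(2p_i-1)^2$. This is at most $EC_\mu(\pi)$ by convexity, because $p_i$ is a conditional average, over private coins, of the probability $\rho$ chosen by the sender.

For the second part we simulate $\pi$ one bit at a time. Before bit $i$, the players use the history to choose a rational $q_i'=k/L\in(0,1)$ with $D(q_i\|q_i')\le\eta2^{-i}$. (On histories that cannot occur under $\mu$, they take $q_i'=1/2$.) Write $p=p_i$ and $q'=q_i'$. By Fact~\ref{fact:chain}, it suffices to produce a bit that is $1$ with probability $p$, using expected energy at most $2\ln2\cdot D(p\|q')$.

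The players walk on $\{0,\dots,L\}$ starting from $k$, moving right when $1$ is received and left when $0$ is received. They stop with output $1$ at $L$ and with output $0$ at $0$. The sender defines the affine function
\[
\psi(j)=\frac{p}{q'}\cdot\frac jL+\frac{1-p}{1-q'}\cdot\Bigl(1-\frac jL\Bigr),
\]
which is positive for $0<j<L$ and has $\psi(k)=1$. At position $j$ the sender chooses $\rho=\psi(j+1)/(2\psi(j))$, so that $1-\rho=\psi(j-1)/(2\psi(j))$.

\textbf{Analysis of the output:} The step probabilities telescope, so a path that stops at the endpoint $z$ is $\psi(z)$ times as likely as it is for the fair walk. The fair walk stops at $L$ with probability $k/L=q'$, and at $0$ otherwise. Our walk therefore stops at $L$ with probability $q'\psi(L)=p$, and at $0$ with probability $(1-q')\psi(0)=1-p$.

\textbf{Analysis of the energy:} The expected increase of $\log\psi$ in one step is
\[
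\rho\log(2\rho)+(1-\rho)\log(2(1-\rho))=D(\rho\|\tfrac12).
\]
By Fact~\ref{fact:quad}, the energy of the step is at most $2\ln2$ times this. The function $\log\psi$ is $0$ at the start and is bounded on the positions that the walk can reach. Summing over the steps and using bounded convergence, the expected energy is at most
\[
2\ln2\cdot\bigl(p\log\psi(L)+(1-p)\log\psi(0)\bigr)=2\ln2\cdot D(p\|q').\qedhere
\]
\end{proof}

\end{document}
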